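\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bXc}{\overline{\mathbf X}{}}
\newcommand{\Xc}{\overline{X}{}}
\newcommand{\cD}{\mathcal D}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\trop}{trop}

\title{Cohomologically tropical varieties via logarithmic currents}
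\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aksnes, Amini, Piquerez and Shaw determined which schön subvarieties of a
torus are cohomologically tropical: they are the wunderschön ones that
tropicalize to a tropical homology manifold. We give a simpler proof of this
theorem, including its assertion that the tropicalization is then Kähler.

Integrating logarithmic forms along strata maps a small complex computing
tropical cohomology to the currents on the tropical compactification. The
five lemma then reduces the question to whether the cohomology of each open
stratum comes from its torus. This replaces the weight spectral sequence, its
tropical analogue, and the weak factorization theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Tropical cohomology \cite{IKMZ19} is computed from a polyhedral complex
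alone, and it agrees with the cohomology of a variety tropicalizing to that
complex only in special cases. For schön subvarieties of tori, these cases
were identified by Aksnes, Amini, Piquerez and Shaw
\cite[Theorem~6.1]{AAPS25}. The purpose of this note is to simplify the proof
of their theorem.

We keep their notation, in which complex varieties are set in bold. Let $\bT$
be a complex torus with character lattice $M$ and cocharacter lattice $N$.
Let $\bX\subseteq\bT$ be a nonempty schön subvariety of pure dimension $d$,
not assumed connected, and let $\Sigma$ be a unimodular fan supported on
$X=\trop(\bX)$. The closure $\bXc$ of $\bX$ in the toric variety $\CP_\Sigma$
meets the orbit $\bT^\sigma$ of a cone $\sigma$ in a stratum $\bX^\sigma$,
with closure $\bXc^\sigma$. Likewise the closure $\Xc$ of $X$ in the tropical
toric variety has closed strata $\Xc^\sigma$. Cohomology has rational
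coefficients unless we say otherwise. There are ring homomorphisms
\[
  \tau^*\colon H^\bullet(\Xc^\sigma)\longrightarrow H^\bullet(\bXc^\sigma)
\]
from tropical to singular cohomology, recalled in Section~\ref{sec:chow}.

\begin{definition}[{\cite[Definitions 1.1, 1.2 and 2.6]{AAPS25}}]
\label{def:main}
With respect to $\Sigma$, one says that
\begin{itemize}
\item $\bX$ is \emph{cohomologically tropical} if $\tau^*$ is bijective for
  every $\sigma\in\Sigma$;
\item $\bX$ is \emph{wunderschön} if every $\bX^\sigma$ is connected and every
  $H^k(\bX^\sigma)$ is pure of weight $2k$;
\item $X$ is a \emph{tropical homology manifold} if every $\Xc^\sigma$
  satisfies tropical Poincaré duality.
\end{itemize}
\end{definition}

Three equivalent forms of the last notion are listed in \cite{AAPS25}. We use
the one above throughout. Kähler fanfolds are defined in
Section~\ref{sec:chow}.

\begin{mainthm}
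For $\bX$ schön, the following conditions with respect to $\Sigma$ are
equivalent.
\begin{enumerate}
\item $\bX$ is wunderschön, and $X$ is a tropical homology manifold.
\item $\bX$ is cohomologically tropical.
\item The restriction $H^\bullet(\bT^\sigma)\to H^\bullet(\bX^\sigma)$ is
  surjective for every $\sigma\in\Sigma$.
\end{enumerate}
If they hold for one unimodular fan supported on $X$, then they hold for all
such fans, and $X$ is Kähler.
\end{mainthm}

Being wunderschön is by itself independent of the fan (Lemma~\ref{lem:fan}),
so the two halves of (1) may be checked on different fans. The statement
therefore contains \cite[Theorems 4.4 and 6.1]{AAPS25}. Condition (3) is an
addition, and it is what shortens the argument.

The proof in \cite{AAPS25} resolves the cohomology of the open stratum by that
of the closed strata. On the complex side this is Deligne's weight spectral
sequence. On the tropical side it is the Deligne resolution of Amini and
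Piquerez \cite[Theorem~1.6]{AP24b}, whose exactness is a substantial theorem
about tropical homology manifolds. The two sides are matched by comparing
tropical and classical Gysin maps, and changes of fan are handled by weak
factorization and Keel's blow-up formula. Mikami \cite{Mik26} has since
constructed the tropical weight spectral sequence for all tropical fans, which
gives another approach to the tropical input. We know of no earlier proof that
avoids comparing the two sequences.

We go in the opposite direction and assemble $\bXc$ from its open strata. The
cohomology of $\Xc$ is computed by a complex $K$ whose elements can be read as
logarithmic forms on the strata, with the residue as differential. This holds
with no duality hypothesis. By Cauchy's formula, integration is a morphism
from $K$ to the currents on $\bXc$. If the boundary strata satisfy (3), then
removing them one at a time and applying the five lemma shows that this
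morphism is a quasi-isomorphism exactly when the open stratum satisfies (3)
as well (Proposition~\ref{prop:five}). This is the step that replaces the
Deligne resolution. Moreover, refining the fan only multiplies strata by tori,
so the Künneth formula shows that (3) does not depend on the fan.

Several ingredients come from earlier work. The complex $K$ is the cubical
complex of \cite[Theorem~1.7]{AP24a}. The description of its terms by
logarithmic forms is due to Zharkov \cite{Zha13} for hyperplane arrangements
and to Mikami \cite{Mik21} in general; the latter paper also maps tropical
superforms to currents. Complexes of residues, viewed as currents, underlie
the polar homology of Khesin and Rosly \cite{KR03}. Our implication
(1)$\Rightarrow$(2) combines the statements of
\cite[Proposition~3.4 and Theorem~5.1]{AAPS25}, the second of which we obtain
by a lowest weight argument of the kind Totaro uses for linear varieties
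\cite{Tot14}. We prove whatever we need from this list. Apart from classical
Hodge theory and the basic theory of toric varieties, ample divisors and schön
compactifications, we quote only \cite[Theorem~1.1]{AP24a}, which is part of
the definition of $\tau^*$.

\section{Preliminaries}

\subsection{Schön compactifications}\label{sec:schon}

For a cone $\sigma$ of dimension $|\sigma|$, let $N_\sigma$ be the sublattice
generated by $\sigma\cap N$. Put $N^\sigma=N/N_\sigma$, with dual
$M^\sigma=\sigma^\perp\cap M$, and let $\Sigma^\sigma$ be the star fan in
$N^\sigma_\R$. The primitive vector of a ray $\rho$ is $e_\rho$. Whenever we
write $\sigma+\rho$, it is understood that $\rho$ is a ray not in $\sigma$ and
that $\sigma+\rho\in\Sigma$. Exterior powers of lattices are taken after
tensoring with $\Q$.

That $\bX$ is \emph{schön} means that the multiplication map
$\bT\times\bXc\to\CP_\Sigma$ is smooth and surjective for one, and then for
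every, unimodular fan supported on $X$ \cite{Tev07,Hac08,LQ11}. The variety
$\bXc$ is then compact, smooth and transverse to all orbits, and each
$\bX^\sigma$ is nonempty and affine of pure dimension $d-|\sigma|$. The
boundary of $\bXc^\sigma$ is the simple normal crossing divisor formed by the
$\bXc^{\sigma+\rho}$. The subvariety $\bX^\sigma\subseteq\bT^\sigma$ is again
schön, with fan $\Sigma^\sigma$, compactification $\bXc^\sigma$ and strata
$\bX^\gamma$ for $\gamma\succeq\sigma$. In particular, each of the conditions
(1), (2), (3) passes from $(\bX,\Sigma)$ to $(\bX^\sigma,\Sigma^\sigma)$. The
weight of a facet $\eta$ is the number of points of $\bX^\eta$
\cite[Section~6.7]{MS15}.

We list the cones as $\sigma_0=0,\sigma_1,\dots,\sigma_l$ by nondecreasing
dimension, and put
\begin{equation}\label{eq:U}
  \bU_j=\bX^{\sigma_0}\cup\dots\cup\bX^{\sigma_j}.
\end{equation}
These open subsets increase from $\bU_0=\bX$ to $\bU_l=\bXc$. The stratum
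$\bX^{\sigma_j}$ is closed in $\bU_j$, with complement $\bU_{j-1}$.

\subsection{Mixed Hodge structures}

We need three standard facts about a smooth variety $\bY$; see
\cite[Sections 2.3 and 3.2]{Del71} and \cite{PS08}.
\begin{enumerate}
\item[(H1)] $H^k(\bY)$ has a functorial mixed Hodge structure, compatible with
  the Künneth formula. It is pure of weight $k$ if $\bY$ is compact, and of
  weight $2k$ if $\bY$ is a torus. Each step $W_j$ of the weight filtration is
  an exact functor on mixed Hodge structures.
\item[(H2)] If $\bY$ is compact and $\mathbf D$ is a simple normal crossing
  divisor, then $H^0(\bY,\Omega^k(\log\mathbf D))$ consists of closed forms
  and injects into $H^k(\bY\setminus\mathbf D;\C)$.
\item[(H3)] If $\bZ\subseteq\bY$ is smooth and closed of codimension $s$, then
  \[
    H^{k-2s}(\bZ)(-s)\to H^k(\bY)\to H^k(\bY\setminus\bZ)
  \]
  is an exact sequence of mixed Hodge structures (the Gysin sequence).
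\end{enumerate}

\subsection{Currents}

The complex $\cD^\bullet(\bY)$ of currents computes $H^\bullet(\bY;\C)$. For
$i\colon\bZ\hookrightarrow\bY$ as in (H3), with $s\geq1$, the push-forward
$i_*$ is injective on currents, and the Gysin sequence takes the following
form: restriction is a quasi-isomorphism
\begin{equation}\label{eq:gysin}
  \cD^\bullet(\bY)/i_*\cD^{\bullet-2s}(\bZ)\longrightarrow
  \cD^\bullet(\bY\setminus\bZ).
\end{equation}
Indeed, both sides are the global sections of complexes of fine sheaves on
$\bY$, so it suffices to treat a coordinate subspace of a polydisc. There each
side has cohomology $\C$ in degrees $0$ and $2s-1$ and none elsewhere. On both
sides it is generated by $1$ and by the angular form around $\bZ$, whose
differential as a current is $[\bZ]$.

\subsection{Tropical homology and cohomology}

The closure in $\Xc$ of a cone $\gamma$ is a cube $[0,\infty]^{|\gamma|}$,
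with one coordinate for each ray. For $\sigma\preceq\gamma$, let
$C^\sigma_\gamma$ be the face on which the coordinates of the rays of $\sigma$
are infinite. These are the cells of $\Xc$, and they carry the coefficients
\[
  F_p(C_\gamma^\sigma)=\sum_{\eta\succeq\gamma}\ext^p(N_\eta/N_\sigma)
  \subseteq\ext^pN^\sigma .
\]
The group $H_{p,q}(\Xc)$ is the $q$-th homology of the cellular chain complex
with these coefficients, in which the maps to faces are the inclusions and
projections. Its dual is $H^{p,q}(\Xc)$, and
$H^k(\Xc)=\bigoplus_{p+q=k}H^{p,q}(\Xc)$. We have $H^0(\Xc)=\Q$, and
$H^{p,q}(\Xc)=0$ unless $0\leq p,q\leq d$.

The weighted facets form the fundamental class $[\Xc]\in H_{d,d}(\Xc)$, which
is nonzero because there are no cells of dimension $d+1$. \emph{Tropical
Poincaré duality} says that cap product with $[\Xc]$ is bijective, that is,
that $(a,b)\mapsto\langle ab,[\Xc]\rangle$ is a perfect pairing
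$H^k(\Xc)\times H^{2d-k}(\Xc)\to\Q$ for every $k$.

\subsection{Chow rings and the Kähler package}\label{sec:chow}

Let $A^\bullet(\Sigma)$ be the rational Chow ring of $\CP_\Sigma$. By
\cite{FS97}, the space $A^p(\Sigma)$ is presented by the classes $x_\sigma$ of
the orbit closures with $|\sigma|=p$ and the relations
\begin{equation}\label{eq:chow}
  \sum_\rho\langle m,e_\rho\rangle\,x_{\delta+\rho}=0,
  \qquad |\delta|=p-1,\quad m\in M^\delta .
\end{equation}
Taking cycle classes and restricting to $\bXc$ gives a ring homomorphism
$\Phi\colon A^\bullet(\Sigma)\to H^{2\bullet}(\bXc)$, and
$\Phi(x_\sigma)=[\bXc^\sigma]$ by transversality. By
\cite[Theorem~1.1]{AP24a}, there is a ring homomorphism
$\Psi\colon H^\bullet(\Xc)\to A^\bullet(\Sigma)$ that maps $H^{p,p}(\Xc)$
isomorphically onto $A^p(\Sigma)$ and kills $H^{p,q}(\Xc)$ for $p\neq q$. By
definition $\tau^*=\Phi\circ\Psi$, and similarly for each
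$(\bX^\sigma,\Sigma^\sigma)$.

A class $L\in A^1(\Sigma)$ is \emph{ample} if it is given by a strictly convex
conewise linear function. Explicitly, for each $\sigma$ one can write
$L=\sum_\rho a_\rho x_\rho$ with $a_\rho=0$ for the rays of $\sigma$ and
$a_\rho>0$ for every cone $\sigma+\rho$. The fan is \emph{quasi-projective} if
it has an ample class. Let $\deg\colon A^d(\Sigma)\to\Q$ send $x_\eta$ to the
weight of $\eta$. The \emph{Kähler package} consists of Poincaré duality for
$\deg$, together with the hard Lefschetz theorem and the Hodge--Riemann
relations for every ample class. Finally, $X$ is \emph{Kähler} if it is a
tropical homology manifold and supports a quasi-projective unimodular fan
$\Sigma$ for which all the rings $A^\bullet(\Sigma^\sigma)$ have the Kähler
package.

\section{The morphism to currents}

In this section $\bX$ is an arbitrary schön variety. Write
$F_k(\sigma)=F_k(C^\sigma_\sigma)$ and let $F^k(\sigma)$ be its dual, a
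quotient of $\ext^kM^\sigma$. Wedge product with $e_\rho$ maps
$F_{k-1}(\sigma+\rho)$ to $F_k(\sigma)$, and
\begin{equation}\label{eq:span}
  F_k(\sigma)=\sum_\rho e_\rho\wedge F_{k-1}(\sigma+\rho)\qquad(k>0),
\end{equation}
because each $N_\eta/N_\sigma$ is spanned by rays. The transposed map is the
contraction $\iota_\rho\colon F^k(\sigma)\to F^{k-1}(\sigma+\rho)$.
Contractions anticommute, so
\[
  K^{p,q}=\bigoplus_{|\sigma|=q}F^{p-q}(\sigma),\qquad
  \mathrm d=\sum_\rho\iota_\rho\colon K^{p,q}\to K^{p,q+1}
\]
defines a complex $K$. We grade it by $p+q$, so that $F^k(\sigma)$ has degree
$k+2|\sigma|$.

\begin{lemma}[{\cite[Theorem~1.7]{AP24a}}]\label{lem:cube}
We have $H^q(K^{p,\bullet})\cong H^{p,q}(\Xc)$. Moreover
$H^p(K^{p,\bullet})=A^p(\Sigma)$, with $1\in F^0(\sigma)$ representing
$x_\sigma$.
\end{lemma}

\begin{proof}
The second assertion is the presentation \eqref{eq:chow}, as $K^{p,p+1}=0$.
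For the first, we map the dual of $K$ to the cellular chains. Let $\gamma$
have ray vectors $e_1,\dots,e_q$. Send $v\in F_{p-q}(\gamma)$ to the cube
$C^0_\gamma$, oriented by $e_1,\dots,e_q$, with coefficient
$e_1\wedge\dots\wedge e_q\wedge v$. This chain does not depend on the order of
the rays. Its coefficient projects to zero on the facets at infinity. The
facet where the last coordinate vanishes contributes $(-1)^q$ times the chain
attached to $e_q\wedge v$, and likewise for the other rays by reordering. So
we have a morphism of complexes, up to a sign depending only on $q$.

Filter both complexes by $|\gamma|$. The associated graded complexes are
direct sums over $\gamma$. A splitting $N\cong N_\gamma\oplus N^\gamma$ gives
$F_\bullet(C^\sigma_\gamma)=\ext^\bullet(N_\gamma/N_\sigma)\otimes
F_\bullet(\gamma)$ for all $\sigma\preceq\gamma$. Hence, taking all $p$
together, the summand of $\gamma$ on the cellular side is
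\[
  \bigotimes_{j=1}^q\bigl[\,\Q\oplus\Q e_j\longrightarrow\Q\,\bigr]
  \otimes F_\bullet(\gamma).
\]
Each bracket lies in degrees $1$ and $0$, and its arrow is the projection with
kernel $\Q e_j$. The homology is therefore
$e_1\wedge\dots\wedge e_q\wedge F_\bullet(\gamma)$, in degree $q$. Thus our
morphism is a quasi-isomorphism on graded pieces, and hence a
quasi-isomorphism.
\end{proof}

For $\alpha=m_1\wedge\dots\wedge m_k$ with $m_j\in M^\sigma$, consider the form
\[
  \omega_\alpha=\frac{\mathrm d\log\chi^{m_1}}{2\pi\mathrm i}\wedge\dots\wedge
  \frac{\mathrm d\log\chi^{m_k}}{2\pi\mathrm i}
\]
on $\bX^\sigma$, and extend the notation linearly. The map
$\alpha\mapsto[\omega_\alpha]$ is the restriction
$\ext^kM^\sigma=H^k(\bT^\sigma)\to H^k(\bX^\sigma)$. The form $\omega_\alpha$
has logarithmic poles on $\bXc^\sigma$. We normalize residues so that
$\frac{\mathrm dz}{2\pi\mathrm iz}\wedge\beta$ has residue $\beta|_{z=0}$. Then
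\begin{equation}\label{eq:res}
  \operatorname{Res}_{\bXc^{\sigma+\rho}}\omega_\alpha
  =\omega_{\iota_\rho\alpha}.
\end{equation}
To see this, choose $m\in M^\sigma$ with $\langle m,e_\rho\rangle=1$ and write
$\alpha=m\wedge\iota_\rho\alpha+\alpha'$ with
$\alpha'\in\ext^kM^{\sigma+\rho}$. Along $\bX^{\sigma+\rho}$, the characters in
$M^{\sigma+\rho}$ are units, and $\chi^m$ is a local equation by
transversality.

\begin{lemma}[cf.~\cite{Mik21}]\label{lem:forms}
For $\alpha\in\ext^kM^\sigma$, the following are equivalent:
\textup{(a)} $\alpha$ vanishes on $F_k(\sigma)$;
\textup{(b)} $\omega_\alpha=0$;
\textup{(c)} $[\omega_\alpha]=0$ in $H^k(\bX^\sigma)$.
Consequently $\alpha\mapsto[\omega_\alpha]$ induces an injection
\[
  r_\sigma\colon F^\bullet(\sigma)\longrightarrow H^\bullet(\bX^\sigma),
\]
whose image is that of $H^\bullet(\bT^\sigma)$.
\end{lemma}

\begin{proof}
Conditions (b) and (c) are equivalent by (H2). We compare them with (a) by
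induction on $k$. The case $k=0$ holds since $\bX^\sigma$ is nonempty. Let
$k>0$. By \eqref{eq:span}, \eqref{eq:res} and induction, (a) says that all
residues of $\omega_\alpha$ vanish. This follows from (b). Conversely, if the
residues vanish, then $\omega_\alpha$ is holomorphic on $\bXc^\sigma$, so its
class lies in $W_kH^k(\bX^\sigma)$. The class also lies in the image of
$H^k(\bT^\sigma)$, which is pure of weight $2k>k$. It is therefore zero.
\end{proof}

Condition (3) of the main theorem thus says that every $r_\sigma$ is
bijective. The lemma also allows us to define
\[
  c\colon K\otimes\C\longrightarrow\cD^\bullet(\bXc),\qquad
  c(\alpha)(\varphi)=\int_{\bX^\sigma}\omega_\alpha\wedge\varphi
  \quad\text{for }\alpha\in F^k(\sigma).
\]

\begin{proposition}\label{prop:c}
The map $c$ is a well-defined morphism of complexes. The map
$\tau^*\colon H^\bullet(\Xc)\to H^\bullet(\bXc)$ is bijective if and only if
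$c$ is a quasi-isomorphism and $\Phi$ is surjective.
\end{proposition}

\begin{proof}
Take local coordinates on $\bXc^\sigma$ in which the boundary is a union of
coordinate hyperplanes, and put $\theta_j=\mathrm dz_j/(2\pi\mathrm iz_j)$.
Each character is a Laurent monomial times a unit, so $\omega_\alpha$ is a sum
of terms $\theta_{j_1}\wedge\dots\wedge\theta_{j_t}\wedge\beta$ with distinct
indices and $\beta$ closed and holomorphic. Such a term is locally integrable.
By Cauchy's formula $\mathrm d\theta_j=[z_j=0]$, applied in each variable, its
differential as a current is the sum of its residues. With \eqref{eq:res},
this gives $\mathrm dc(\alpha)=\sum_\rho c(\iota_\rho\alpha)$.

By Lemma~\ref{lem:cube}, the cohomology of $K$ is $A^\bullet(\Sigma)\oplus B$
with $B\cong\bigoplus_{p\neq q}H^{p,q}(\Xc)$. On the first summand $c$ induces
$\Phi\otimes\C$, since it sends $1\in F^0(\sigma)$ to the current of
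integration on $\bXc^\sigma$. Each side of the asserted equivalence therefore
says that $\Phi$ is bijective and $B=0$.
\end{proof}

\begin{proposition}\label{prop:five}
Suppose that $r_\sigma$ is bijective for every $\sigma\neq0$. Then $c$ is a
quasi-isomorphism if and only if $r_0$ is bijective.
\end{proposition}

\begin{proof}
We use the open sets \eqref{eq:U}. The summands $F^\bullet(\sigma_t)\otimes\C$
with $t>j$ form a subcomplex of $K\otimes\C$, and their currents are supported
outside $\bU_j$. Let $K_j$ be the quotient by this subcomplex, and
$c_j\colon K_j\to\cD^\bullet(\bU_j)$ the induced morphism. Then $c_l=c$, while
$K_0=F^\bullet(0)\otimes\C$ has zero differential and $c_0$ induces
$r_0\otimes\C$.

Let $j\geq1$, and put $\sigma=\sigma_j$ and $s=|\sigma|$. Writing $Q$ for the
cokernel of $i_*$, we have a morphism of short exact sequences of complexes
\[
\begin{tikzcd}[column sep=small]
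0\ar[r] & F^{\bullet-2s}(\sigma)\otimes\C\ar[r]\ar[d]
        & K_j\ar[r]\ar[d,"c_j"] & K_{j-1}\ar[r]\ar[d] & 0\\
0\ar[r] & \cD^{\bullet-2s}(\bX^\sigma)\ar[r,"i_*"]
        & \cD^\bullet(\bU_j)\ar[r] & Q\ar[r] & 0.
\end{tikzcd}
\]
The left arrow induces $r_\sigma\otimes\C$, so it is a quasi-isomorphism. The
right arrow, followed by the quasi-isomorphism $Q\to\cD^\bullet(\bU_{j-1})$ of
\eqref{eq:gysin}, is $c_{j-1}$. By the five lemma, $c_j$ is a
quasi-isomorphism if and only if $c_{j-1}$ is.
\end{proof}

\section{Change of fan}

\begin{lemma}\label{lem:fan}
For $\bX$ schön, neither the wunderschön property nor condition \textup{(3)}
depends on the unimodular fan supported on $X$.
\end{lemma}

\begin{proof}
Two such fans have a common unimodular refinement, so it suffices to compare
$\Sigma$ with a refinement $\Sigma'$. Let
$\pi\colon\CP_{\Sigma'}\to\CP_\Sigma$ be the toric morphism. The
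multiplication map $\bT\times\pi^{-1}(\bXc)\to\CP_{\Sigma'}$ is a base change
of the one for $\bXc$, so it is smooth, hence open. The preimage
$\bT\times\bX$ of the dense orbit is therefore dense. Thus $\pi^{-1}(\bXc)$ is
the closure of $\bX$, as in \cite[Proposition~2.5]{Tev07}.

Let $\sigma'\in\Sigma'$, and let $\sigma$ be the smallest cone of $\Sigma$
containing it. Every cone of $\Sigma$ arises in this way. By the above,
$\bX^{\sigma'}$ is the preimage of $\bX^\sigma$ under
$\bT^{\sigma'}\to\bT^\sigma$. The surjection of lattices
$N^{\sigma'}\to N^\sigma$ splits, so for $t=|\sigma|-|\sigma'|$ we get
compatible isomorphisms
\[
  \bT^{\sigma'}\cong\bT^\sigma\times(\C^*)^t,\qquad
  \bX^{\sigma'}\cong\bX^\sigma\times(\C^*)^t .
\]
By the Künneth formula and (H1), each of the required properties
(connectedness, purity, surjectivity) holds for $\sigma'$ if and only if it
holds for $\sigma$.
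\end{proof}

\section{Classes of strata}

\begin{proposition}[{cf.~\cite[Theorem~5.1]{AAPS25}}]\label{prop:onto}
If $\bX$ is wunderschön, then
$\Phi\colon A^\bullet(\Sigma)\to H^\bullet(\bXc)$ is surjective.
\end{proposition}

\begin{proof}
We show by induction on $j$ that $W_kH^k(\bU_j)$ is spanned by the
restrictions of the classes $[\bXc^\gamma]$ with $2|\gamma|=k$. These
restrictions lie in $W_k$ because $\bXc$ is compact, and the case $j=l$ is the
proposition.

By hypothesis, $W_nH^n(\bX^\sigma)$ is zero for $n>0$ and is spanned by $1$
for $n=0$. This settles $j=0$. For $j\geq1$, put $\sigma=\sigma_j$ and
$s=|\sigma|$. Applying $W_k$ to (H3) gives an exact sequence
\[
  W_{k-2s}H^{k-2s}(\bX^\sigma)\to W_kH^k(\bU_j)\to W_kH^k(\bU_{j-1}).
\]
The first term vanishes unless $k=2s$, in which case its image is spanned by
the restriction of $[\bXc^\sigma]$. The last term is spanned by restrictions
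of classes of strata, by induction. Hence so is the middle term.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For $\bX$ schön, the following conditions with respect to $\Sigma$ are
equivalent.
\begin{enumerate}
\item $\bX$ is wunderschön, and $X$ is a tropical homology manifold.
\item $\bX$ is cohomologically tropical.
\item The restriction $H^\bullet(\bT^\sigma)\to H^\bullet(\bX^\sigma)$ is
  surjective for every $\sigma\in\Sigma$.
\end{enumerate}
If they hold for one unimodular fan supported on $X$, then they hold for all
such fans, and $X$ is Kähler.
\end{theorem}

\begin{proof}
Each condition passes to the strata, so in each implication it is enough to
establish the conclusion at the cone $\sigma=0$.

\smallskip
(1)$\Rightarrow$(2). The map $\tau^*$ is surjective by
Proposition~\ref{prop:onto}. By tropical Poincaré duality, $H^{2d}(\Xc)$ is a
line. Since $H^{2d}(\bXc)\neq0$, the map $\tau^*$ is injective on this line.
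Given a nonzero $a\in H^k(\Xc)$, duality provides $b\in H^{2d-k}(\Xc)$ with
$ab\neq0$. Then $\tau^*(a)\tau^*(b)=\tau^*(ab)\neq0$, so $\tau^*(a)\neq0$.

\smallskip
(2)$\Rightarrow$(3). By induction on $d$, the map $r_\sigma$ is bijective for
every $\sigma\neq0$; when $d=0$ there is no such cone. By
Proposition~\ref{prop:c}, $c$ is a quasi-isomorphism. So $r_0$ is bijective by
Proposition~\ref{prop:five}.

\smallskip
(3)$\Rightarrow$(1). Being a quotient of $H^k(\bT^\sigma)$, the group
$H^k(\bX^\sigma)$ is pure of weight $2k$, and it is a line for $k=0$. Thus
$\bX$ is wunderschön, and $\Phi$ is surjective by Proposition~\ref{prop:onto}.
Also, $c$ is a quasi-isomorphism by Proposition~\ref{prop:five}. By
Proposition~\ref{prop:c}, $\tau^*$ identifies $H^\bullet(\Xc)$ with the
cohomology ring of the compact connected complex manifold $\bXc$. Hence
$H^{2d}(\Xc)$ is a line and the product pairing into it is perfect. As
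$[\Xc]\neq0$, this is tropical Poincaré duality.

\smallskip
Assume now that the conditions hold for one fan. By Lemma~\ref{lem:fan}, they
hold for all. It remains to show that $X$ is Kähler. We may take $\Sigma$
quasi-projective. Indeed, $X$ is a union of cones in the projective fan cut
out by a suitable rational hyperplane arrangement, and that fan has a
projective unimodular refinement \cite[Theorem~11.1.9]{CLS11}. The star fans
are then quasi-projective too, so again it suffices to treat $\sigma=0$. By
(2), $\Phi$ is a ring isomorphism. It carries $\deg$ to integration over
$\bXc$, because the weight of a facet $\eta$ is the number of points of
$\bX^\eta$.

Let $L\in A^1(\Sigma)$ be ample. We claim that $L^k\cdot\bV>0$ for every
irreducible closed subvariety $\bV\subseteq\bXc$ of dimension $k$. This is
clear for $k=0$. For $k>0$, let $\bX^\sigma$ be the stratum containing the
generic point of $\bV$, and write $L=\sum a_\rho x_\rho$ as in
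Section~\ref{sec:chow} for this $\sigma$. This divisor restricts on
$\bXc^\sigma$ to a positive combination of all the boundary divisors
$\bXc^{\sigma+\rho}$. The variety $\bV$ lies in none of them, and it meets at
least one, since it is compact of positive dimension and $\bX^\sigma$ is
affine. So $L\cdot\bV$ is represented by a nonzero effective cycle, and the
claim follows by induction on $k$.

The claim is the Nakai--Moishezon criterion \cite{Kle66} for $L$ to restrict
to an ample class on the complete variety $\bXc$. Classical Poincaré duality,
hard Lefschetz and Hodge--Riemann for the polarized variety $(\bXc,\Phi(L))$
now give the Kähler package for $A^\bullet(\Sigma)$.
\end{proof}

\section{Discussion}

\subsection{Open strata}

The tropical cohomology ring of the fanfold $\trop(\bX^\sigma)$ is
$F^\bullet(\sigma)$. Under the conditions of Theorem~\ref{thm:main}, the maps
$r_\sigma$ are therefore explicit ring isomorphisms between the tropical and
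singular cohomologies of the open strata. Isomorphisms of these groups were
deduced from the main theorem in \cite[Theorem~6.2]{AAPS25}. The implication
(3)$\Rightarrow$(2) supplies a converse. Since $r_\sigma$ is always injective,
a schön variety is cohomologically tropical as soon as each open stratum has
the same total Betti number as its tropicalization.

\subsection{Examples}

For a schön curve, condition (3) says that $\bX$ is connected, that each
boundary stratum is one point, and that $M\otimes\Q\to H^1(\bX)$ is
surjective. The three schön curves of \cite[Section~8.1]{AAPS25} lie in
$(\C^*)^2$ and have first Betti numbers $3$, $5$ and $4$. This already shows
that none of them is cohomologically tropical.

\end{document}
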